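\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\md}{M_d(\mathbb C)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{A short proof that macroscopic observables in quantum spin systems are close to commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ogata says that the spatial means of finitely many one-site observables over $N$ sites are close in norm to commuting self-adjoint matrices when $N$ is large. We give a short finite-dimensional proof, using only linear algebra and textbook facts on representations of the unitary group. For every site dimension, the proof bounds the error by $O(\sqrt{\log N/N})$, which is optimal up to the logarithm.
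\end{abstract}

\section{Introduction}

Consider a quantum spin chain with $d$ states per site. The observables of the interval $[-n,n]$ form the matrix algebra
\[
\mathcal A_n:=\bigotimes_{j=-n}^{n}\md .
\]
For $A\in\md$, let $\gamma_j(A)$ be the copy of $A$ at the site $j$. We write $\|\cdot\|$ for the operator norm and $\|A\|_2:=(\Tr A^*A)^{1/2}$ for the Hilbert--Schmidt norm.

\begin{thm}\label{main}
Given self-adjoint matrices $A_1,\dots,A_m\in\md$, put
\[
H_{i,n}:=\frac1{2n+1}\sum_{j=-n}^n\gamma_j(A_i)\in\mathcal A_n .
\]
For every $n\ge1$ there are mutually commuting self-adjoint $Y_{1,n},\dots,Y_{m,n}\in\mathcal A_n$ with
\[
\|H_{i,n}-Y_{i,n}\|\le 14\,d\,\|A_i\|_2\sqrt{\frac{\log(2n+2)}{2n+1}},
\qquad i=1,\dots,m.
\]
In particular, $\|H_{i,n}-Y_{i,n}\|\to0$ as $n\to\infty$.
\end{thm}

Without the rate, this is the main theorem of Ogata \cite{ogata}. Her extension to translation invariant interactions is recovered in Appendix \ref{gen}.

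The commutators of the $H_{i,n}$ are $O(1/n)$. For $m=2$ this alone gives the convergence, by Lin's theorem \cite{lin}, but for three matrices small commutators are not enough \cite{dav}. Ogata argues by contradiction in a quotient $C^*$-algebra of real rank zero. She builds a tower of ideals with the help of the quantum Shannon--McMillan theorem, and lifts approximations through it by a method of Gong and Lin (cf.\ \cite{gl}), applying a theorem of Elliott, Gong, Lin and Pasnicu \cite{eglp} at each step. The only other proof we know of is due to Herrera \cite{her1,her2}, and treats $d=2$. It rests on Berg's gradual exchange technique for weighted shifts. It gives the rate $n^{-1/7}$, or $n^{-1/5}$ with a quantitative form of Lin's theorem. The first of these versions also respects transposition, a question we do not address. None of these results is used below.

Our argument is as follows. The $H_{i,n}$ split into irreducible blocks. From each block one can split off, up to a small error, a one-dimensional summand. The rest of the block becomes nearly commuting once we add polynomially many one-dimensional summands located at higher entropy. Blocks of higher entropy are so much more numerous that one summand from each block meets all these demands at once. No iteration is needed.

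Several of the ideas are borrowed. That regions of higher entropy should absorb those of lower entropy is the guiding idea of \cite{ogata}. Irreducible blocks and the monotonicity of their multiplicities are used for $d=2$ in \cite{her1}. Lemma \ref{absorb} is a finite Eilenberg swindle, of a kind familiar from the classification of $C^*$-algebras \cite{dad,eglp}. Lemma \ref{coherent} uses coherent states \cite{per}, whose variance is classical (see \cite{df}, and \cite{lwwx} for a recent application to approximate joint spectra). Its isometry is a Naimark dilation of a finite version of Keyl's measurement \cite{keyl}. Non-projective measurements of almost commuting matrices are also discussed in \cite{has}. Our contribution is to combine these through the matching in Section \ref{proof}.

In Section \ref{ent} we compare the multiplicities of the blocks. In Section \ref{tower} we dilate each block to a commuting tuple, and show that a tower of shrinking copies of a tuple absorbs its summands. Section \ref{proof} contains the proof of Theorem \ref{main}.

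\section{The entropy and the multiplicities $f_\lambda$}\label{ent}

The case $d=1$ is trivial, so let $d\ge2$. After subtracting scalars and rescaling, we may assume
\[
\Tr A_i=0,\qquad \|A_i\|_2\le1,\qquad i=1,\dots,m.
\]
Let $N=2n+1\ge3$ be the number of sites (its parity plays no role), and put $M:=N+1$. For $B\in\md$ let $H(B):=\frac1N\sum_j\gamma_j(B)$, so that $[H(B),H(B')]=\frac1N H([B,B'])$. The matrix units of $\md$ are denoted by $e_{ab}$.

Let $\cP$ be the set of integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ with sum $N$. It has at most $M^d$ elements. We use Schur--Weyl duality, the hook length formula and Weyl's dimension formula in the following form \cite[Lectures 4, 6, 15]{fh}.

\begin{description}
\item[(R1)] Under the action $g\mapsto g^{\otimes N}$ of $U(d)$, the space $(\mathbb C^d)^{\otimes N}$ is an orthogonal sum of irreducible representations $W_\lambda$, $\lambda\in\cP$. The multiplicity $f_\lambda$ of $W_\lambda$ is $N!$ divided by the product of the hook lengths of the Young diagram $\lambda$.
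\item[(R2)] The operators $H(B)$, which come from the derivative of this action, preserve each summand. There is a unit highest weight vector $v\in W_\lambda$, with $H(e_{aa})v=\frac{\lambda_a}{N}v$ for all $a$ and $H(e_{ab})v=0$ for $a<b$.
\item[(R3)] $\dim W_\lambda=\prod_{a<b}\frac{\lambda_a-\lambda_b+b-a}{b-a}\le M^{d(d-1)/2}$.
\end{description}

Let $u:=(1/d,\dots,1/d)$, and let $|\cdot|$ be the Euclidean norm on $\mathbb R^d$. For $\lambda\in\cP$ and $0\le t\le1$, put
\[
r_\lambda:=|\lambda/N-u|\le1,\qquad p_\lambda(t):=u+t(\lambda/N-u).
\]
The multiplicities grow quickly as we move towards $u$:

\begin{lem}\label{mult}
For $\lambda\in\cP$ and $0\le t\le1$, there is $\mu=\mu(\lambda,t)\in\cP$ such that
\[
|\mu/N-p_\lambda(t)|\le\frac{\sqrt d}{N},\qquad
f_\lambda\le M^{d^2+d}\,e^{-N(1-t)^2r_\lambda^2/2}\,f_\mu .
\]
\end{lem}

\begin{proof}
The vector $Np_\lambda(t)$ is nonincreasing and has sum $N$. Round its entries down, and add $1$ to as many initial entries as are needed to restore the sum. This gives $\mu\in\cP$ with $|\mu_a/N-p_\lambda(t)_a|\le1/N$ for all $a$.

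Let $h(s):=-s\log s$, and let $S(p):=\sum_a h(p_a)$ be the entropy. The product of the hook lengths in row $a$ of $\lambda$ lies between $\lambda_a!$ and $\lambda_a!\binom{\lambda_a+d-1}{d-1}\le\lambda_a!\,M^{d-1}$. The multinomial coefficient $N!/\prod_a\lambda_a!$ lies between $M^{-d}e^{NS(\lambda/N)}$ and $e^{NS(\lambda/N)}$ \cite[Theorem 11.1.3]{ct}. The same holds for $\mu$, so we get the standard bounds
\begin{equation}\label{types}
f_\lambda\le e^{NS(\lambda/N)},\qquad e^{NS(\mu/N)}\le M^{d^2}f_\mu .
\end{equation}
The function $\phi(s):=S(p_\lambda(s))$ is continuous on $[0,1]$. It satisfies $\phi'(0)=0$ and $\phi''(s)=-\sum_a(\lambda_a/N-1/d)^2/p_\lambda(s)_a\le-r_\lambda^2$ for $s<1$. Hence
\begin{equation}\label{gain}
S(p_\lambda(t))-S(\lambda/N)\ge\tfrac12(1-t^2)r_\lambda^2\ge\tfrac12(1-t)^2r_\lambda^2 .
\end{equation}
Finally, by concavity, an increment $h(s+\sigma)-h(s)$ with $0\le\sigma\le1/N$ lies between $-h(1-\sigma)\ge-1/N$ and $h(\sigma)\le(\log N)/N$. So $NS(p_\lambda(t))\le NS(\mu/N)+d\log N$. Combining this with (\ref{types}) and (\ref{gain}) proves the lemma.
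\end{proof}

\section{A tower of commuting tuples}\label{tower}

\begin{defn}
A \emph{tuple} is a family $T=(T_1,\dots,T_m)$ of self-adjoint operators on a finite-dimensional Hilbert space (possibly $\{0\}$). We put $\|T\|:=\max_i\|T_i\|$. We write $T\approx_\varepsilon T'$ if there is a unitary $U$ between the underlying spaces with $\|UT_iU^*-T'_i\|\le\varepsilon$ for all $i$.
\end{defn}

Along a chain of such relations the errors add up. In a direct sum of such relations only the largest error counts, and summands may be reordered freely. We regard a \emph{point} $x\in\mathbb R^m$ as a tuple on $\mathbb C$. A direct sum of points is a commuting tuple.

\begin{lem}\label{split}
Let $T,K$ be tuples and $V$ an isometry with $\|K_iV-VT_i\|\le\varepsilon$ for all $i$. Then $K\approx_{2\varepsilon}T\oplus C$ for some tuple $C$.
\end{lem}

\begin{proof}
Identify the space of $T$ with the range of $V$, and let $C$ be the compression of $K$ to its orthogonal complement. The diagonal blocks of $K_i-T_i\oplus C_i$ are $V^*(K_iV-VT_i)$ and $0$. The off-diagonal blocks are $(1-VV^*)(K_iV-VT_i)$ and its adjoint. So the diagonal and off-diagonal parts each have norm at most $\varepsilon$.
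\end{proof}

Let $T_\lambda$ be the restriction of $(H(A_1),\dots,H(A_m))$ to $W_\lambda$, and put $\eta:=\sqrt{d/N}$. For $g\in U(d)$ and $p\in\mathbb R^d$, define
\[
x(g,p):=\bigl(\Tr(g\diag(p)g^*A_i)\bigr)_{i=1}^m,\qquad
\cO_\lambda:=\{x(g,\lambda/N):g\in U(d)\}.
\]
The point $x(g,p)$ is linear in $p$, vanishes at $p=u$, and satisfies $\|x(g,p)\|\le|p|$. In particular $t\,x(g,\lambda/N)=x(g,p_\lambda(t))$. Thus for $x\in\cO_\lambda$ and $0\le t\le1$,
\begin{equation}\label{orbit}
\|x\|\le r_\lambda,\qquad
\text{$tx$ is within $\sqrt d/N\le\eta$ of a point of $\cO_{\mu(\lambda,t)}$}.
\end{equation}
Up to small errors, $T_\lambda$ contains any one point of $\cO_\lambda$, and is contained in a sum of polynomially many such points:

\begin{lem}\label{coherent}
Let $\lambda\in\cP$.
\begin{description}
\item[(i)] For every $x\in\cO_\lambda$ there is a tuple $Z$ with $T_\lambda\approx_{2\eta}x\oplus Z$.
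\item[(ii)] There are a direct sum $K_\lambda$ of at most $M^{d^2-d+1}$ points of $\cO_\lambda$ and a tuple $C_\lambda$ with $K_\lambda\approx_{2\eta}T_\lambda\oplus C_\lambda$.
\end{description}
\end{lem}

\begin{proof}
Let $v$ be as in (R2) and $\rho:=\diag(\lambda/N)$. Give $\md$ the Hilbert--Schmidt inner product, and define a linear map
\[
G:\md\to W_\lambda,\qquad G(B):=\bigl(H(B)-\Tr(\rho B)\bigr)v .
\]
By (R2), $G(e_{ab})=0$ for $a\le b$, while for $a<b$
\[
\|G(e_{ba})\|^2=\langle v,[H(e_{ab}),H(e_{ba})]v\rangle=\frac{\lambda_a-\lambda_b}{N^2}.
\]
So $Q:=GG^*$ satisfies $\|G\|^2\le\Tr Q=\sum_{a<b}(\lambda_a-\lambda_b)/N^2\le\eta^2$.

Write $T:=T_\lambda$, $x_g:=x(g,\lambda/N)$, and $U_g$ for the action of $g$ on $W_\lambda$. From $U_g^*H(B)U_g=H(g^*Bg)$ we obtain
\begin{equation}\label{eigen}
(T_i-x_{g,i})U_gv=U_g\,G(g^*A_ig),\qquad\text{where }\|g^*A_ig\|_2\le1 .
\end{equation}

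(i) The vector in (\ref{eigen}) has norm at most $\eta$. Apply Lemma \ref{split} to the isometry $\mathbb C\ni z\mapsto zU_gv$.

(ii) Let $w:=\dim W_\lambda$, and let $P$ be the projection onto $\mathbb Cv$. By Schur's lemma, the Haar average of $wU_gRU_g^*$ is $(\Tr R)1$ for every operator $R$ on $W_\lambda$. The pairs $(wU_gPU_g^*,\,wU_gQU_g^*)$ form a compact subset of a real vector space of dimension $2w^2$, and their average lies in its convex hull. Carath\'eodory's theorem therefore gives $g_1,\dots,g_J\in U(d)$ and $c_1,\dots,c_J\ge0$ with
\begin{equation}\label{frame}
\sum_jc_jU_{g_j}PU_{g_j}^*=1,\qquad \sum_jc_jU_{g_j}QU_{g_j}^*=(\Tr Q)1,
\end{equation}
where $J\le2w^2+1\le M^{d^2-d+1}$ by (R3). Put
\[
K=K_\lambda:=\bigoplus_{j=1}^Jx_{g_j},\qquad
V\xi:=\bigl(\sqrt{c_j}\,\langle U_{g_j}v,\xi\rangle\bigr)_{j=1}^J,\quad\xi\in W_\lambda,
\]
with inner products linear in the second variable. By the first identity in (\ref{frame}), $V$ is an isometry. By (\ref{eigen}) and the second identity,
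\begin{align*}
\|(VT_i-K_iV)\xi\|^2
&=\sum_jc_j\bigl|\langle U_{g_j}G(g_j^*A_ig_j),\xi\rangle\bigr|^2\\
&\le\sum_jc_j\|G^*U_{g_j}^*\xi\|_2^2=(\Tr Q)\|\xi\|^2\le\eta^2\|\xi\|^2 .
\end{align*}
Now apply Lemma \ref{split}.
\end{proof}

The next lemma introduces the tower $D$. It is essential that $D$ does not depend on the summand $Z$ which it absorbs.

\begin{lem}\label{absorb}
Let $K$ be a tuple, $L\ge1$ an integer, and $D:=\bigoplus_{k=1}^{L-1}\frac kLK$ (an empty sum if $L=1$). If $K\approx_\varepsilon Z\oplus C$, then
\[
Z\oplus D\approx_{3\varepsilon+\|K\|/L}0\oplus D,
\]
where $0$ is the zero tuple on the space of $Z$.
\end{lem}

\begin{proof}
Split each level of the tower, move every copy of $Z$ one level down, and reassemble:
\[
Z\oplus D\;\approx_\varepsilon\;
\bigoplus_{k=1}^{L}\tfrac kLZ\oplus\bigoplus_{k=1}^{L-1}\tfrac kLC
\;\approx_{\|Z\|/L}\;
\bigoplus_{k=0}^{L-1}\tfrac kLZ\oplus\bigoplus_{k=1}^{L-1}\tfrac kLC
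\;\approx_\varepsilon\;0\oplus D .
\]
It remains to note that $\|Z\|\le\|K\|+\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

With $K_\lambda$ from Lemma \ref{coherent}, put
\[
\delta:=d\sqrt{\frac{6\log M}{N}},\qquad
L_\lambda:=\max\{1,\lfloor r_\lambda/\delta\rfloor\},\qquad
D_\lambda:=\bigoplus_{k=1}^{L_\lambda-1}\frac k{L_\lambda}K_\lambda .
\]
Then $L_\lambda\le N$ and $r_\lambda/L_\lambda\le2\delta$. If $L_\lambda\ge2$, we also have $r_\lambda/L_\lambda\ge\delta$.

We call the summands in (R1) \emph{blocks}, and index them by $\alpha$. There are $f_\lambda$ blocks of type $\lambda$. For such a block, $T_\alpha,\cO_\alpha,K_\alpha,C_\alpha,D_\alpha$ mean $T_\lambda,\cO_\lambda,K_\lambda,C_\lambda,D_\lambda$. The tuple to be approximated is $(H_{1,n},\dots,H_{m,n})=\bigoplus_\alpha T_\alpha$.

\medskip
First we match the points of $D:=\bigoplus_\alpha D_\alpha$, counted with multiplicity, with distinct blocks. Give each point in a level $\frac k{L_\lambda}K_\lambda$ the label $\mu(\lambda,k/L_\lambda)$. Fix $\mu\in\cP$. There are at most $M^{d+1}$ pairs $(\lambda,k)$ with $1\le k<L_\lambda$, and each accounts for at most $M^{d^2-d+1}f_\lambda$ points of $D$. Every such pair has $(1-k/L_\lambda)r_\lambda\ge\delta$. So if its label is $\mu$, Lemma \ref{mult} gives
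\[
f_\lambda\le M^{d^2+d}e^{-N\delta^2/2}f_\mu=M^{d-2d^2}f_\mu .
\]
The number of points with label $\mu$ is therefore at most
\[
M^{d+1}\cdot M^{d^2-d+1}\cdot M^{d-2d^2}f_\mu=M^{2+d-d^2}f_\mu\le f_\mu .
\]
Hence, for every $\mu$, we can assign the points with label $\mu$ to distinct blocks of type $\mu$.

If a point has been assigned to the block $\alpha$, use (\ref{orbit}) to choose $x_\alpha\in\cO_\alpha$ within $\eta$ of it. For the other blocks choose $x_\alpha\in\cO_\alpha$ arbitrarily, and let $F$ be the direct sum of these other $x_\alpha$. Then
\begin{equation}\label{match}
\bigoplus_\alpha x_\alpha\approx_\eta F\oplus\bigoplus_\alpha D_\alpha .
\end{equation}

Next we split off the points $x_\alpha$ and absorb what is left. By Lemma \ref{coherent}, there are tuples $Z_\alpha$ with $T_\alpha\approx_{2\eta}x_\alpha\oplus Z_\alpha$, and then $K_\alpha\approx_{4\eta}Z_\alpha\oplus(x_\alpha\oplus C_\alpha)$. As $\|K_\lambda\|/L_\lambda\le r_\lambda/L_\lambda\le2\delta$, Lemma \ref{absorb} yields
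\[
Z_\alpha\oplus D_\alpha\approx_{12\eta+2\delta}0\oplus D_\alpha .
\]
Together with (\ref{match}), this gives
\[
\bigoplus_\alpha T_\alpha
\;\approx_{2\eta}\;\bigoplus_\alpha(x_\alpha\oplus Z_\alpha)
\;\approx_{\eta}\;F\oplus\bigoplus_\alpha(Z_\alpha\oplus D_\alpha)
\;\approx_{12\eta+2\delta}\;F\oplus0\oplus D .
\]
The last tuple is a direct sum of points. Conjugating it back to $(\mathbb C^d)^{\otimes N}$, we obtain commuting self-adjoint $Y_{i,n}\in\mathcal A_n$ with
\[
\|H_{i,n}-Y_{i,n}\|\le15\eta+2\delta
=\Bigl(\frac{15}{\sqrt{d\log M}}+2\sqrt6\Bigr)d\sqrt{\frac{\log M}{N}}
\le14\,d\sqrt{\frac{\log M}{N}},
\]
since $d\ge2$ and $M\ge4$. \qed

\begin{rem}
The usual uncertainty argument shows that the power of $N$ cannot be improved. Let $A_3=\sqrt{-1}\,[A_1,A_2]\ne0$, and suppose that $Y_1,Y_2,Y_3$ are commuting self-adjoint matrices with $\|H(A_i)-Y_i\|\le\varepsilon$. Take a joint unit eigenvector $\xi$, with eigenvalues $y_i$, such that $|y_3|=\|Y_3\|$. As $\|H(A_3)\|=\|A_3\|$, we have
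\[
\|A_3\|-2\varepsilon\le|\langle\xi,H(A_3)\xi\rangle|
=N\bigl|\langle\xi,[H(A_1)-y_1,H(A_2)-y_2]\xi\rangle\bigr|\le2N\varepsilon^2 .
\]
So $\varepsilon\ge cN^{-1/2}$, with $c>0$ independent of $N$.
\end{rem}

\appendix
\section{Translation invariant interactions}\label{gen}

For completeness we deduce the extension in \cite[Appendix D]{ogata}, by grouping sites into cubes as is done there. A translation invariant interaction $\Phi$ on $\mathbb Z^\nu$ assigns to each nonempty finite set $X$ a self-adjoint $\Phi(X)\in\bigotimes_X\md$, in such a way that $\Phi(X+z)$ is the translate of $\Phi(X)$ by $z$. Put $\|\Phi\|:=\sum_{X\ni0}|X|^{-1}\|\Phi(X)\|$ and $\Lambda_n:=[-n,n]^\nu\cap\mathbb Z^\nu$.

\begin{cor}
Suppose that $\Phi_1,\dots,\Phi_m$ are translation invariant interactions of finite norm, and put $H_{i,n}:=|\Lambda_n|^{-1}\sum_{X\subset\Lambda_n}\Phi_i(X)$. Then there are mutually commuting self-adjoint $Y_{1,n},\dots,Y_{m,n}\in\bigotimes_{\Lambda_n}\md$ with $\|H_{i,n}-Y_{i,n}\|\to0$ for all $i$.
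\end{cor}

\begin{proof}
For a cube $\Lambda$, let
\[
\kappa_i(\Lambda):=\frac1{|\Lambda|}\sum_{X\subset\Lambda}\|\Phi_i(X)\|
=\sum_{X\ni0}\frac{\|\Phi_i(X)\|}{|X|}\cdot\frac{|\{z\in\Lambda:X+z\subset\Lambda\}|}{|\Lambda|}.
\]
By dominated convergence, $\kappa_i(\Lambda_n)\to\|\Phi_i\|$.

Fix $\ell$, and pack $N:=\lfloor\frac{2n+1}{2\ell+1}\rfloor^\nu$ disjoint translates of $\Lambda_\ell$ into $\Lambda_n$. They cover a fraction $\theta_n\to1$ of it. Let $H'_{i,n}$ consist of those terms of $H_{i,n}$ for which $X$ lies inside one of the translates. Then
\[
\|H_{i,n}-H'_{i,n}\|\le\kappa_i(\Lambda_n)-\theta_n\kappa_i(\Lambda_\ell).
\]
Moreover, $H'_{i,n}$ is $\theta_n$ times the mean of $H_{i,\ell}$ over $N$ sites of dimension $d^{|\Lambda_\ell|}$. The proof of Theorem \ref{main} applies to every $N\ge3$, so the distance from $(H'_{i,n})_i$ to the commuting tuples tends to $0$. The upper limit of the corresponding distance for $(H_{i,n})_i$ is thus at most $\max_i(\|\Phi_i\|-\kappa_i(\Lambda_\ell))$. Now let $\ell\to\infty$.
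\end{proof}

\end{document}
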